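# A Neyman–Pearson Lemma for Differential Privacy, with Sharp Constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canonne, Kamath, McMillan, Smith and Ullman determined, up to constant factors, how many samples an ε-differentially private test needs to distinguish two distributions P and Q with constant error. We give a formula for arbitrary error levels α, β and every ε. It is correct within a factor 20, up to rounding, for all α, β ≤ 1/3. Its leading constant is exact as α, β → 0, uniformly in P, Q and ε, and the rate of convergence we prove is optimal. A rescaled and recentred clamped likelihood-ratio test attains the formula. As consequences we obtain the private Chernoff and Hoeffding exponents and a second-order private Stein lemma. Under μ-Gaussian differential privacy we also determine the optimal power and the leading constant at *fixed* error levels, uniformly in P and Q, as μ → 0.

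## 1. Introduction

### 1.1 Setting

Let $P\ne Q$ be probability measures on an arbitrary measurable space $\mathcal X$. Let $f_P,f_Q$ be their densities with respect to $P+Q$, with $f_P+f_Q=1$. Put $\ell=\log(f_Q/f_P)\in[-\infty,\infty]$. Logarithms are natural, $D$ is relative entropy, and $[y]_s^t$ is the projection of $y$ onto $[s,t]$. The standard normal distribution function is $\Phi$, and $z_\alpha=\Phi^{-1}(1-\alpha)$.

A *test* is a measurable function $\varphi:\mathcal X^n\to[0,1]$, the probability of answering "Q". Its errors are
$$\alpha(\varphi)=E_{P^n}\varphi,\qquad \beta(\varphi)=E_{Q^n}(1-\varphi).$$
It is *ε-differentially private* (ε-DP) if changing one entry changes each of $\varphi$ and $1-\varphi$ by a factor of at most $e^\varepsilon$. Let $n^*_\varepsilon(\alpha,\beta)$ be the least $n$ for which some ε-DP test has errors at most $\alpha$ and $\beta$.

Let $F(y)=e^y/(1+e^y)$. A *clamped test* is a test of the form
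$$\varphi(x)=F\Big(\sum_{i=1}^n g(x_i)\Big),\qquad g=c+[\lambda\ell]_t^{t+\varepsilon},\qquad \lambda>0,\quad c,t\in\mathbb R .$$
It is ε-DP because $\log F$ and $\log(1-F)$ are 1-Lipschitz.

### 1.2 Previous results

**Constant factors.** Canonne et al. [1] proved that the sample complexity at constant error is
$$SC_\varepsilon=\Theta\Big(\frac1{\varepsilon\tau_0+(1-\tau_0)H^2(P',Q')}\Big).$$
Here $\tau_0$ is a hockey-stick divergence, $P',Q'$ are trimmed versions of $P,Q$, and $H$ is the Hellinger distance. A clamped test with $\lambda=1/2$ attains this order. Their proof uses $\varepsilon\le1$. Asi, Duchi, Haque, Li and Ruan [2] developed this approach further for high-probability testing and estimation, again without sharp constants. We regard the equal-error order $n^*_\varepsilon(\alpha,\alpha)=\Theta(SC_\varepsilon\log(1/\alpha))$, for $\varepsilon\le1$, as known.

**One-sided asymptotics.** Jacobsen, Gonzalez, Brown, Fawaz and Ramdas [3] proved that, for fixed $P,Q,\varepsilon$,
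$$\lim_{n\to\infty}\frac1n\sup_{\mathcal M\ \varepsilon\text{-DP}}D\big(\mathcal M(P^n)\,\|\,\mathcal M(Q^n)\big)=D_\varepsilon:=\min_M\{\varepsilon\,\mathrm{TV}(P,M)+D(M\|Q)\}.$$
They attain this rate with a clamped likelihood ratio. For tests, this gives the first-order rate when only one error must be exponentially small. Divergences of this kind also arise in private bandit problems [4].

**Other settings.** Exactly optimal private tests are known for binary data [5, 6]. Under Gaussian DP, Chen, Pasupathy and Awan [7] attain the non-private Bahadur efficiency for a fixed regular pair $P,Q$. They point out that an exact private analogue of the Neyman–Pearson lemma is missing. Without privacy, the sample complexity for unequal errors is characterized up to constant factors, uniformly in $P,Q$, in [8, 9].

### 1.3 New results

For $p,q>0$ define
$$\Psi_\varepsilon(p,q)=\min_{M_0,M_1}\Big\{\frac{D(M_0\|P)}p+\varepsilon\,\mathrm{TV}(M_0,M_1)+\frac{D(M_1\|Q)}q\Big\},\tag{1}$$
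where $M_0,M_1$ range over probability measures. Lemma 5 evaluates this minimum by solving one scalar equation. For $\alpha,\beta\in(0,1)$ write $A=\log(1/\alpha)$, $B=\log(1/\beta)$, $L=\min(A,B)$, and
$$N=N_\varepsilon(\alpha,\beta)=\min_{0<p,q\le1}\frac{A/p+B/q}{\Psi_\varepsilon(p,q)}.\tag{2}$$

**Theorem 1.** *Let $P\neq Q$, $\varepsilon>0$ and $\alpha,\beta\in(0,1/3]$.*

*(a) A clamped test has errors at most $\alpha,\beta$ with $\lceil N\rceil$ samples, and*
$$N/20\le n^*_\varepsilon(\alpha,\beta)\le\lceil N\rceil.$$

*(b) For every ε,*
$$n^*_\varepsilon(\alpha,\beta)\ge\Big(1-\frac{800\log(1+L)}L\Big)N-61.$$

*(c) If $\varepsilon\le1$, then*
$$n^*_\varepsilon(\alpha,\beta)\ge\Big(1-\frac{\frac12\log L+66}L\Big)N.$$

*(d) For every ε and every $\alpha=\beta$, there is a sequence of pairs $(P,Q)$ with $N\to\infty$ and*
$$\limsup\frac{n^*_\varepsilon(\alpha,\beta)}N\le1-\frac{\frac12\log L}L.$$

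Thus $n^*_\varepsilon=(1+o(1))N+O(1)$ as $\alpha,\beta\to0$ at any relative speed, even if $P$, $Q$ and ε vary with them. By (d), the coefficient $\frac12$ in (c) cannot be improved. We have not optimized the other numerical constants.

The next theorem compares tests at the *same* sample size, as the classical Neyman–Pearson lemma does.

**Theorem 2.** *Suppose an ε-DP test on $n$ samples has errors $\alpha,\beta\in(0,1)$. Then some clamped test on $n$ samples has errors at most $K\alpha$ and $K\beta$, where*
$$K=80e^{61\max(1,\varepsilon)}\sqrt{1+L}.$$

For $\varepsilon\le1$ and equal errors, the clamped test therefore has error $O(\alpha\sqrt{\log(1/\alpha)})$. A constant-factor bound on sample complexity gives only $\alpha^{\Omega(1)}$.

**Corollary 3.**

*(a) (Hoeffding and Chernoff exponents.) Let $a,b>0$. There are ε-DP tests with errors at most $e^{-na+o(n)}$ and $e^{-nb+o(n)}$ if and only if $a/p+b/q\le\Psi_\varepsilon(p,q)$ for some $p,q\in(0,1]$. In particular, the best common exponent is*
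$$\max_{0<p,q\le1}\frac{pq}{p+q}\,\Psi_\varepsilon(p,q).$$

*(b) (Second-order Stein lemma.) Fix $P,Q,\varepsilon$ and $\alpha\in(0,1)$. Choose $g=[\ell]_t^{t+\varepsilon}$ with $E_Qe^{-g}=1$. The least type II error $\beta_n$ of an ε-DP test of level α satisfies*
$$\log(1/\beta_n)=nD_\varepsilon-z_\alpha\sqrt{n\operatorname{Var}_Pg}+O(\log n).$$

*(c) For $\varepsilon\le1$ and $\alpha,\beta\le1/3$, with universal constants,*
$$n^*_\varepsilon(\alpha,\beta)=\Theta\Big(SC_\varepsilon\log\frac1{\min(\alpha,\beta)}\Big).$$

Our last result concerns fixed error levels. A test is *μ-Gaussian DP* (μ-GDP) [10, 6] if $\varphi(y)\le\Phi(\Phi^{-1}(\varphi(x))+\mu)$ whenever $x,y$ differ in one entry. Put $\psi(\varepsilon)=\Psi_\varepsilon(1,1)$, with $\psi(0)=0$, and
$$m(n)=2\sqrt{\max_{\varepsilon\ge0}\{n\psi(\varepsilon)-\varepsilon^2/\mu^2\}}.$$

**Theorem 4.** *(a) Fix $\alpha\in(0,1)$ and $m_0>1$. Suppose $\mu\le1$ and $1/m_0\le m(n)\le m_0$. The least type II error of a μ-GDP test of level α on $n$ samples is*
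$$\Phi(z_\alpha-m(n))+O(\sqrt\mu).$$
*Thresholding a clamped log-likelihood sum plus Gaussian noise attains this value. The implied constant depends only on α and $m_0$.*

*(b) Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. As $\mu\to0$, uniformly in $P,Q$, the μ-GDP sample complexity is*
$$(1+O(\sqrt\mu))\,\min_{\varepsilon>0}\frac{(z_\alpha+z_\beta)^2/4+\varepsilon^2/\mu^2}{\psi(\varepsilon)}.$$

Under pure DP with α, β fixed, we do not determine the leading constant. In that regime we prove only the factor in Theorem 1(a).

### 1.4 Method and tools

Clamped likelihood ratios and least favourable pairs go back to Huber [11]. Coupling lower bounds for private tests come from [12, 1]. The one-sided case $p=0$, $q=1$ of Lemma 5 is the construction of [3].

We tilt *both* hypotheses and optimize the two tilts. The optimality conditions then let us move from either tilted distribution to one intermediate distribution, at a privacy cost that the change of measure cancels exactly. What remains is to bound the probability that a centred random walk lands near zero.

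We use two standard inequalities.

* **Berry–Esseen.** Let $\xi_i$ be independent and centred, and let their sum have variance $\sigma^2$. The sum is within Kolmogorov distance $c\sum E|\xi_i|^3/\sigma^3$ of $\mathcal N(0,\sigma^2)$, for a universal $c$. In the i.i.d. case one may take $c=1/2$ [13].
* **Feige's inequality** [14]. If $W_1,\dots,W_n\ge0$ are independent with mean 1, then $\Pr(\sum W_i<n+1)\ge1/13$.

## 2. A least favourable pair

For bounded $h$, let $\operatorname{osc}h=\sup h-\inf h$ and
$$V_{p,q}(h)=-\frac1p\log E_Pe^{ph}-\frac1q\log E_Qe^{-qh}.$$
Adding a constant to $h$ does not change $V_{p,q}(h)$.

**Lemma 5.** *Let $p\ge0$ and $q,\varepsilon>0$. There is $t\in\mathbb R$ such that $g=[\ell/(p+q)]_t^{t+\varepsilon}$ satisfies*
$$E_Pe^{pg}=E_Qe^{-qg}=:\rho.$$
*Define $dM_0=e^{pg}dP/\rho$, $dM_1=e^{-qg}dQ/\rho$ and $\tau=\mathrm{TV}(M_0,M_1)$.*

*(i) There is a coupling of $X\sim M_0$, $Y\sim M_1$ and $I\sim\mathrm{Bernoulli}(\tau)$ such that $X=Y$ when $I=0$, and $g(Y)-g(X)=\varepsilon I$.*

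*(ii) If $p>0$, then $(M_0,M_1)$ attains the minimum in (1), and*
$$\Psi_\varepsilon(p,q)=\max_{\operatorname{osc}h\le\varepsilon}V_{p,q}(h)=V_{p,q}(g)=\Big(\frac1p+\frac1q\Big)\log\frac1\rho.$$

*Proof.* The ratio $E_Pe^{pg}/E_Qe^{-qg}$ is continuous in $t$ and lies between $e^{(p+q)t}$ and $e^{(p+q)(t+\varepsilon)}$. Hence it equals 1 for some $t$.

The densities $f_0,f_1$ of $M_0,M_1$ satisfy $f_1/f_0=e^{\ell-(p+q)g}$. Therefore
$$\{f_1>f_0\}=\Big\{\frac\ell{p+q}>t+\varepsilon\Big\},\qquad\{f_1<f_0\}=\Big\{\frac\ell{p+q}<t\Big\}.\tag{3}$$
If $I=0$, draw $X=Y$ from $\min(f_0,f_1)/(1-\tau)$. If $I=1$, draw $X$ from $(f_0-f_1)_+/\tau$ and $Y$ from $(f_1-f_0)_+/\tau$. In the second case, (3) gives $g(X)=t$ and $g(Y)=t+\varepsilon$. This proves (i).

For (ii), recall that $\log E_Pe^f\ge E_Mf-D(M\|P)$ for bounded $f$, with equality when $dM\propto e^fdP$. So for any $M_0',M_1'$ and any $h$ with $\operatorname{osc}h\le\varepsilon$,
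$$V_{p,q}(h)-\frac{D(M_0'\|P)}p-\frac{D(M_1'\|Q)}q\le E_{M_1'}h-E_{M_0'}h\le\varepsilon\,\mathrm{TV}(M_0',M_1').$$
Both inequalities are equalities for $(g,M_0,M_1)$, the second by (i). ∎

The minimum in (1) is attained and $P\ne Q$, so $\Psi_\varepsilon>0$. The choice $(M_0,M_1)=(P,Q)$ shows that $\Psi_\varepsilon\le\varepsilon$.

As a minimum of linear functions, $\Psi_\varepsilon(p,q)$ is concave in $(1/p,1/q,\varepsilon)\in(0,\infty)^3$, and hence continuous. The ratio in (2) tends to infinity as $\min(p,q)\to0$. Thus the minimum in (2) is attained, and $0<N<\infty$.

## 3. Reduction to one random walk

Fix $\alpha,\beta\in(0,1)$. Let $(p,q)$ attain the minimum in (2), and put
$$a=A/N,\qquad b=B/N.$$
Take $g,M_0,M_1$ from Lemma 5. Then $V_{p,q}(g)=a/p+b/q$. We can therefore add a constant to $g$ so that
$$E_Pe^{pg}=e^{-a},\qquad E_Qe^{-qg}=e^{-b}.\tag{4}$$
With this normalization, $dP=e^{-a-pg}dM_0$ and $dQ=e^{-b+qg}dM_1$. Write $S(x)=\sum_{i=1}^ng(x_i)$.

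**Lemma 6.** *For every $n$, the clamped test $F(S)$ has errors at most $e^{-na}$ and $e^{-nb}$. Moreover, there is a probability measure $R$ such that every ε-DP test satisfies*
$$\alpha(\varphi)\ge e^{-na}E_{R^n}[\varphi e^{-pS}],\qquad\beta(\varphi)\ge e^{-nb}E_{R^n}[(1-\varphi)e^{qS}],\tag{5}$$
*and such that $\xi=g(Z)$, for $Z\sim R$, satisfies*
$$E\xi=0,\qquad|\xi|\le\varepsilon,\qquad Ee^{-p\xi}\le e^a,\qquad Ee^{q\xi}\le e^b.\tag{6}$$

*Proof.* Since $p,q\le1$, we have $F(y)\le\min(1,e^y)\le e^{py}$, and similarly $1-F(y)\le e^{-qy}$. The first claim follows from (4).

*Optimality conditions.* For all $p'\in(0,1]$, Lemma 5 and the definition of $N$ give
$$V_{p',q}(g)\le\Psi_\varepsilon(p',q)\le a/p'+b/q.$$
By (4), this says that $\log E_Pe^{p'g}\ge-a$, with equality at $p'=p$. The derivative of the left side at $p'=p$ is $E_{M_0}g$. Applying the same argument to $q$, we obtain
$$\begin{aligned}E_{M_0}g&\le0,\quad\text{with equality if }p<1,\\ E_{M_1}g&\ge0,\quad\text{with equality if }q<1.\end{aligned}\tag{7}$$

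*The intermediate distribution.* Choose $\theta\in[0,1]$ such that $R=(1-\theta)M_0+\theta M_1$ has $E_Rg=0$. Let $(X_i,Y_i)$, $i\le n$, be independent copies of the coupling in Lemma 5. Independently for each $i$, set $Z_i=Y_i$ with probability θ, and $Z_i=X_i$ otherwise.

Then $Z_i\sim R$ and $g(X_i)\le g(Z_i)\le g(Y_i)$. The vectors $X,Y,Z$ satisfy
$$S(Z)-S(X)=\varepsilon\,d_H(X,Z),\qquad S(Y)-S(Z)=\varepsilon\,d_H(Z,Y),\tag{8}$$
where $d_H$ is Hamming distance.

We have $Ee^{-pg(Z_1)}\le E_{M_0}e^{-pg}=e^a$, and likewise $Ee^{qg(Z_1)}\le e^b$. A centred variable with oscillation at most ε is bounded by ε. This proves (6).

*The error bounds.* We claim that, almost surely,
$$\varphi(X)e^{-pS(X)}\ge\varphi(Z)e^{-pS(Z)}.$$
If $p=1$, this follows from (8), because privacy gives $\varphi(X)\ge e^{-\varepsilon d_H(X,Z)}\varphi(Z)$. If $p<1$, then (7) and (8) give $E\,d_H(X,Z)=0$, so $X=Z$ almost surely.

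Since $\alpha(\varphi)=e^{-na}E[\varphi(X)e^{-pS(X)}]$, the first inequality in (5) follows. The second follows in the same way, using $1-\varphi$, $Y$ and $q$. ∎

## 4. A uniform window estimate

The bounds in this section must hold for walks whose steps are very skewed or only rarely nonzero. The normal approximation alone does not cover such walks.

**Lemma 7.** *Let $u,v>0$ and $w=\max(u,v)$. Let $T$ be a sum of i.i.d. centred variables $\xi_i\in[-u,v]$, and let $\sigma^2=\operatorname{Var}T$. Then*
$$\Pr(-30v\le T\le30u)\ge\frac1{21(1+\sigma/w)}.$$

*Proof.* Replacing $T$ by $-T$ if necessary, assume $u=w$.

Suppose $\sigma\ge5w$. The Berry–Esseen error is at most $w/(2\sigma)$, and the standard normal density exceeds $0.24$ on $[0,1]$. Hence
$$\Pr(0<T\le5w)\ge(5\cdot0.24-1)\frac w\sigma=\frac w{5\sigma}.$$

Suppose $\sigma<5w$. Feige's inequality, applied to $1-\xi_i/v$, gives $\Pr(T>-v)\ge1/13$. Chebyshev's inequality gives $\Pr(T>30w)\le1/36$. Finally, $1/13-1/36>1/21$. ∎

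**Lemma 8.** *Let ξ satisfy (6), with $p,q\in(0,1]$. Let $T$ be a sum of $n$ independent copies of ξ, and let $k=n\min(a,b)$. Make either of the following choices:*

* *(I) $s_a=s_b=\max(1,\varepsilon)$;*
* *(II) $s_a=a+2\log(1+na)+8$ and $s_b=b+2\log(1+nb)+8$.*

*Then*
$$\Pr\Big(-\frac{61s_b}q\le T\le\frac{61s_a}p\Big)\ge\frac1{40\sqrt{1+k}}.$$

*Proof.* Put $u=s_a/p$, $v=s_b/q$ and $w=\max(u,v)$. Let $\xi'=[\xi]_{-u}^v$, and let $T'$ be the corresponding sum. Let $\omega(y)=e^y-1-y\ge0$. By (6), $E\,\omega(-p\xi)\le e^a-1$.

*Variance.* For all real $y$ we have $\omega(y)\ge\min(y^2,1)/e$. Hence
$$E\min(p^2\xi^2,1)\le\min\{1,e(e^a-1)\}\le4a.$$
Since $w\ge1/p$, this gives $E\min(\xi^2,w^2)\le4w^2a$. The same bound holds with $b$ in place of $a$. Since $\xi'^2\le\min(\xi^2,w^2)$, we conclude that $\operatorname{Var}T'\le4w^2k$.

*Truncation.* We claim that
$$\Pr(T\ne T')\le\frac1{500(1+k)},\qquad-v\le ET'\le u.\tag{9}$$
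In case (I), $\xi'=\xi$ and there is nothing to prove.

In case (II), use $\omega(y)\ge e^y/2\ge e^s(1+y-s)/2$, valid for $y\ge s\ge2$. With $y=-p\xi$ and $s=s_a$, it gives
$$n\Pr(\xi<-u)+np\,E(-u-\xi)_+\le2ne^{-s_a}(e^a-1)\le2na\,e^{a-s_a}\le\frac1{1000(1+k)}.$$
The same bound holds for $n\Pr(\xi>v)+nq\,E(\xi-v)_+$. Now (9) follows, because $E\xi'=E(-u-\xi)_+-E(\xi-v)_+$, $u\ge1/p$ and $v\ge1/q$.

*Conclusion.* By (9), the centred variable $\xi'-E\xi'$ takes values in $[-2u,2v]$. Lemma 7 gives
$$\Pr(-60v\le T'-ET'\le60u)\ge\frac1{21(1+\sqrt k)}\ge\frac1{30\sqrt{1+k}}.$$
Combine this with (9), noting that $1/30-1/500>1/40$. ∎

Apply Lemma 8 to $T=S$ under $R^n$. On the event in the lemma, both $e^{61s_a-pS}$ and $e^{61s_b+qS}$ are at least 1. So (5) yields our main inequality: **for every $n$, every ε-DP test, and either choice (I) or (II),**
$$\alpha(\varphi)\,e^{na+61s_a}+\beta(\varphi)\,e^{nb+61s_b}\ \ge\ \frac1{40\sqrt{1+n\min(a,b)}}.\tag{10}$$

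## 5. Proofs of Theorems 1 and 2

For Theorem 1(a)–(c), let φ be an ε-DP test on $n$ samples with errors at most $\alpha=e^{-Na}$ and $\beta=e^{-Nb}$. In proving the lower bounds we may assume $n\le N$. Note that $L\ge\log3$.

**Theorem 1(a).** The upper bound is the first claim of Lemma 6.

For the lower bound, note that $0<\varphi<1$, because an ε-DP test that takes the value 0 or 1 is constant. Put $\pi=E_{R^n}\varphi$ and $\alpha'=\alpha(\varphi)$. Apply the first inequality of (5) to the two private tests φ and $1-\varphi$. Jensen's inequality gives
$$\pi\log\frac\pi{\alpha'}\le E_{R^n}[\varphi\,(na+pS)],\qquad(1-\pi)\log\frac{1-\pi}{1-\alpha'}\le E_{R^n}[(1-\varphi)(na+pS)].$$
Add these and use $E_{R^n}S=0$. We get $d(\pi\|\alpha')\le na$, where $d$ is binary relative entropy. In the same way, $d(1-\pi\|\beta(\varphi))\le nb$.

If $\pi\ge1/2$, then
$$na\ge d(\tfrac12\|\alpha)=-\tfrac12\log(4\alpha(1-\alpha))\ge A/20=Na/20.$$
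The last inequality holds because $4\alpha^{0.9}(1-\alpha)$ increases on $(0,1/3]$ and is less than 1 at $1/3$. If $\pi<1/2$, the same argument gives $nb\ge Nb/20$.

**Theorem 1(b).** Use (10) with choice (II). One of the two terms on the left is at least half of the right side. By symmetry, suppose it is the first. Since $na\le A$,
$$(N-n)a\le61\big(a+2\log(1+A)+8\big)+\log\big(80\sqrt{1+A}\big)\le61a+800\log(1+A).$$
Divide by $a=A/N$, and use that $\log(1+y)/y$ is decreasing.

**Theorem 1(c).** Use (10) with choice (I). Since $\min(a,b)=L/N$,
$$2e^{61}e^{-(N-n)L/N}\ge\frac1{40\sqrt{1+L}}.$$
Therefore $(N-n)L/N\le61+\log80+\frac12\log(2L)\le66+\frac12\log L$.

**Theorem 1(d).** Let $P,Q$ be the distributions on $\{-1,1\}$ with means $-\theta$ and $\theta$, and let $\theta\to0$. Taking $M_0=M_1$ uniform in (1) gives
$$N\ge\frac{2L}{-\log(1-\theta^2)}=(1+o(1))\frac{2L}{\theta^2}.$$
Let $z=\sqrt{2L-\log L}\ge\sqrt L$ and $n=\lceil z^2/\theta^2\rceil$. By the central limit theorem, both errors of the ε-DP test $F(\frac\varepsilon2\sum x_i)$ tend to
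$$\Phi(-z)\le\frac{e^{-z^2/2}}{z\sqrt{2\pi}}<e^{-L}.$$
Hence $\limsup n_\varepsilon^*/N\le z^2/(2L)$, as claimed. ∎

**Theorem 2.** Suppose first that $K\alpha\ge1$ or $K\beta\ge1$. Then one requirement is vacuous, and we meet the other by taking the constant $c$ in a clamped test sufficiently positive or negative.

Otherwise, apply Section 3 to the targets $(K\alpha,K\beta)$, obtaining $N,a,b$. If $n<N$, then $\alpha e^{na}<1/K$, $\beta e^{nb}<1/K$ and $n\min(a,b)\le L$. For the given test, the left side of (10) with choice (I) would then be less than
$$\frac{2e^{61\max(1,\varepsilon)}}K=\frac1{40\sqrt{1+L}},$$
contradicting (10). So $n\ge N$, and Lemma 6 supplies the clamped test. ∎

## 6. Proof of Corollary 3

**(a)** Let $\nu=N_\varepsilon(e^{-a},e^{-b})$. The stated condition says that $\nu\le1$. By (2), $N_\varepsilon(e^{-sa},e^{-sb})=s\nu$ for all $s>0$.

If $\nu\le1$, Lemma 6 gives the required tests. Conversely, suppose such tests exist, and fix $\gamma\in(0,1)$. For large $n$, Theorem 1(b) gives
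$$n\ge n^*_\varepsilon(e^{-\gamma na},e^{-\gamma nb})\ge(1-o(1))\gamma n\nu.$$
Let $n\to\infty$ and then $\gamma\to1$.

**(b)** Use Lemma 5 with $p=0$ and $q=1$, so that $\rho=1$ and $M_0=P$. For every $M$,
$$-E_Pg\le\varepsilon\,\mathrm{TV}(P,M)-E_Mg\le\varepsilon\,\mathrm{TV}(P,M)+D(M\|Q),$$
with equality at $M=M_1$. So $E_Pg=-D_\varepsilon$.

Let $S=\sum g(x_i)$, and let $X,Y$ consist of $n$ independent copies of the coupling. For an ε-DP test of level α and any real $s$,
$$\beta(\varphi)=E[(1-\varphi(Y))e^{S(Y)}]\ge E[(1-\varphi(X))e^{S(X)}]\ge e^s\big(P^n(S\ge s)-\alpha\big).$$
On the other hand, the test $F(S-s)$ has type II error at most $E_{Q^n}e^{s-S}=e^s$. Its type I error is $\Pr(S+\zeta>s)$ under $P^n$, where ζ is an independent logistic variable.

Suppose $\operatorname{Var}_Pg>0$. Take
$$s=-nD_\varepsilon+z_\alpha\sqrt{n\operatorname{Var}_Pg}\pm C,$$
where $C$ is a large constant depending on $P,Q,\varepsilon,\alpha$, and let $n$ be large. With the minus sign, Berry–Esseen gives $P^n(S\ge s)\ge\alpha+n^{-1/2}$. With the plus sign, Berry–Esseen and $E|\zeta|<\infty$ give $\Pr(S+\zeta>s)\le\alpha$. These two choices prove the two bounds.

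If $\operatorname{Var}_Pg=0$, use $s=-nD_\varepsilon$ and $s=-nD_\varepsilon+\log(1/\alpha)$, respectively.

**(c)** We use the following fact here and in Section 7. If $\operatorname{osc}h\le\varepsilon$ and $\Lambda(s)=\log Ee^{sh}$, then
$$e^{-|s|\varepsilon}\operatorname{Var}h\le\Lambda''(s)\le e^{|s|\varepsilon}\operatorname{Var}h.\tag{11}$$
Indeed, $\Lambda''(s)$ is the variance of $h$ under a tilted measure whose density lies between $e^{-|s|\varepsilon}$ and $e^{|s|\varepsilon}$, and a variance equals $\min_cE(h-c)^2$.

We show that, for $\varepsilon\le1$ and $p,q\le1$,
$$\max(p,q)\,\Psi_\varepsilon(p,q)\le80\,\psi(\varepsilon).\tag{12}$$
By symmetry assume $q\ge p$. Take $g$ from Lemma 5, and put $h=q\,(g-[0]_t^{t+\varepsilon})$. Then $|h|\le1$, $\operatorname{osc}h\le\varepsilon$ and $h(f_Q-f_P)\ge0$. So
$$\Delta:=E_Qh-E_Ph=\int|h|\,|f_Q-f_P|\,d(P+Q).$$
Apply Jensen's inequality to the $P$ term of $V_{p,q}(g)$, and (11) to the $Q$ term. This gives
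$$0<q\Psi_\varepsilon(p,q)\le\Delta-\frac{\operatorname{Var}_Qh}{2e}.$$
Thus $\operatorname{Var}_Qh\le2e\Delta$. With $c=E_Qh\in[-1,1]$,
$$\operatorname{Var}_Ph\le E_P(h-c)^2=\operatorname{Var}_Qh+\int(h^2-2ch)\,d(P-Q)\le(2e+3)\Delta.$$
By (11) again,
$$\psi(\varepsilon)\ge V_{1,1}(h/40)\ge\frac\Delta{40}-\frac e2\cdot\frac{(4e+3)\Delta}{1600}\ge\frac\Delta{80}.$$
This proves (12). Substituting in (2),
$$\frac{A+B}{80\,\psi(\varepsilon)}\le N\le\frac{A+B}{\psi(\varepsilon)}.$$
Since $\psi(\varepsilon)\le1$, Theorem 1(a) gives $n^*_\varepsilon(\alpha,\beta)=\Theta((A+B)/\psi(\varepsilon))$. The quantity $SC_\varepsilon$ of [1] lies between $n^*_\varepsilon(\frac13,\frac13)$ and $n^*_\varepsilon(\frac16,\frac16)$, so it is $\Theta(1/\psi(\varepsilon))$. ∎

## 7. Gaussian privacy: proof of Theorem 4

**(a)** All implied constants depend only on α and $m_0$. We may assume that μ is sufficiently small, since otherwise the claim is trivial.

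Write $m=m(n)$. Let ε attain the maximum in its definition. The maximum is attained because $\psi$ is continuous and $\psi(\varepsilon)\le\varepsilon$, and $\varepsilon>0$ because $m>0$. Put $r=\varepsilon/\mu$ and $\psi=\psi(\varepsilon)$.

Take $g,t,M_0,M_1,\tau$ from Lemma 5 with $p=q=1$, and let $S=\sum g(x_i)$. Then
$$E_Pe^g=E_Qe^{-g}=e^{-\psi/2},\qquad n\psi=m^2/4+r^2.\tag{13}$$

*Step 1: the optimality condition.* Let $g_s=[\ell/2]_t^{t+s}$. By Lemma 5(ii), the function $s\mapsto nV_{1,1}(g_s)-s^2/\mu^2$ is maximized at $s=\varepsilon$. The right and left derivatives of $V_{1,1}(g_s)$ there are
$$(M_1-M_0)\{\ell/2>t+\varepsilon\}\quad\text{and}\quad(M_1-M_0)\{\ell/2\ge t+\varepsilon\}.$$
By (3), both equal τ. Hence $n\tau=2\varepsilon/\mu^2$, that is,
$$n\tau\mu=2r,\qquad n\tau\varepsilon=2r^2.\tag{14}$$
Since $\psi=D(M_0\|P)+\varepsilon\tau+D(M_1\|Q)$, equations (13) and (14) give
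$$nD(M_0\|P)+nD(M_1\|Q)=m^2/4-r^2.\tag{15}$$
In particular, $r\le m/2$ and $\varepsilon=O(\mu)$.

*Step 2: moments.* Let $v_P=\operatorname{Var}_Pg$, $v_Q=\operatorname{Var}_Qg$ and $\Lambda(s)=\log E_Pe^{sg}$. By (11),
$$D(M_0\|P)=\int_0^1s\Lambda''(s)\,ds=(1+O(\mu))\frac{v_P}2,\qquad\operatorname{Var}_{M_0}g=(1+O(\mu))v_P.$$
The same relations hold for $M_1$ and $Q$. So (15) gives $n(v_P+v_Q)/2=m^2/4-r^2+O(\mu)$.

For $c\in[t,t+\varepsilon]$, the function $(g-c)^2$ takes values in $[0,\varepsilon^2]$. Therefore
$$n\,|\operatorname{Var}_{M_0}g-\operatorname{Var}_{M_1}g|\le n\tau\varepsilon^2=O(\mu).$$
Thus $nv_P$ and $nv_Q$ both equal $m^2/4-r^2+O(\mu)$.

Taylor's formula gives $-\psi/2=\Lambda(1)=E_Pg+(1+O(\mu))v_P/2$, and similarly for $Q$. By (13),
$$nE_Pg=-m^2/4+O(\mu),\qquad nE_Qg=m^2/4+O(\mu).$$

*Step 3: the test.* Let $U=S+rG$, where $G$ is an independent standard normal variable. Thresholding $U$ is μ-GDP, because $S$ has sensitivity at most $\varepsilon=r\mu$.

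Apply Berry–Esseen, splitting $rG$ into arbitrarily small independent Gaussian summands. By Step 2, the law of $U$ is within Kolmogorov distance $O(\mu)$ of $\mathcal N(-m^2/4,m^2/4)$ under $P^n$, and of $\mathcal N(m^2/4,m^2/4)$ under $Q^n$. So the threshold test of level α has type II error $\Phi(z_\alpha-m)+O(\mu)$.

*Step 4: the converse.* Let φ be any μ-GDP test of level α. We may assume $0<\varphi<1$, since otherwise φ is constant. Put $\kappa=\Phi^{-1}\circ\varphi$.

Let $(X_i,Y_i,I_i)$ be independent copies of the coupling, and put $W=\mu\sum I_i$. Then $S(Y)=S(X)+rW$, and privacy gives $\kappa(Y)\le\kappa(X)+W$. Therefore
$$\beta(\varphi)=e^{-n\psi/2}E\big[(1-\varphi(Y))e^{S(Y)}\big]\ge e^{-n\psi/2}E\big[\Phi(-\kappa(X)-W)\,e^{rW}e^{S(X)}\big].$$

By (14), $EW=2r$ and $\operatorname{Var}W\le2r\mu$. Uniformly in real $y$,
$$\Phi(y-W)e^{rW}\ge\Phi(y-2r)e^{2r^2}-O(|W-2r|).$$
For $W\ge2r$ this holds because Φ is Lipschitz. For $W<2r$ it holds because $e^{rW}$ is Lipschitz on $[0,2r]$.

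By (11) and Step 2, $Ee^{2S(X)}=e^{n\Lambda(3)+n\psi/2}=O(1)$. Cauchy–Schwarz then gives $E[|W-2r|e^{S(X)}]=O(\sqrt\mu)$. Since $e^{-n\psi/2}dM_0^n=e^SdP^n$, we obtain
$$\beta(\varphi)+O(\sqrt\mu)\ge E_{P^n}\big[e^{2r^2}\Phi(-\kappa-2r)e^{2S}\big]=E_{P^n}\big[\mathbf 1\{G\le-\kappa\}\,e^{2U}\big].$$
Here and below, expectations involving $U$ include the randomness of $G$.

Under $P^n$ we also have $\Pr(G>-\kappa)=\alpha(\varphi)\le\alpha$. Put $\lambda=e^{mz_\alpha-m^2/2}$. Then
$$\lambda\alpha+\beta(\varphi)+O(\sqrt\mu)\ge E_{P^n}\min(\lambda,e^{2U}).$$
The function $y\mapsto\min(\lambda,e^{2y})$ is monotone and bounded. So by Step 3, the right side is within $O(\mu)$ of
$$E\min(\lambda,e^{mG-m^2/2})=\lambda\alpha+\Phi(z_\alpha-m).$$
Hence $\beta(\varphi)\ge\Phi(z_\alpha-m)-O(\sqrt\mu)$.

**(b)** Let $m_*=z_\alpha+z_\beta>0$, so that $\Phi(z_\alpha-m_*)=\beta$. Let $N_G$ be the minimum in the statement. Since $\psi(\varepsilon)\le\varepsilon$, this minimum is attained and $N_G\ge m_*/\mu$. Allowing real arguments in $m(\cdot)$, we have $m(N_G)=m_*$.

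For $s\ge1$,
$$\sqrt s\,m(n)\le m(sn)\le s\,m(n).$$
The first inequality is immediate from the definition. The second follows from $\psi(s\varepsilon)\le s\psi(\varepsilon)$, which holds by concavity.

Take $\eta=C\sqrt\mu$, with $C$ large in terms of α and β, and let μ be small. For $n=\lceil(1+\eta)N_G\rceil$ we have $m_*\sqrt{1+\eta}\le m(n)\le2m_*$, so by (a) the errors $(\alpha,\beta)$ are achievable. For $n=\lfloor(1-\eta)N_G\rfloor$ we have $m_*/2\le m(n)\le m_*\sqrt{1-\eta}$, so they are not. They are then not achievable with fewer samples either, since a test may ignore samples. Rounding changes $n$ by a relative amount $O(\mu)$. ∎

## 8. Two remarks

**The tests of [1] do not attain the sharp constant.** Let $P=\mathrm{Bernoulli}(0)$ and $Q=\mathrm{Bernoulli}(1/2)$. Lemma 5(ii) gives $\Psi_\varepsilon(p,q)=(1+O(\varepsilon))\varepsilon/2$ for $p,q\le1$. So $N=(2+O(\varepsilon))(A+B)/\varepsilon$ as $\varepsilon\to0$.

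For this pair, the tests analysed in [1] add logistic or Laplace noise of scale 2 to $\varepsilon\sum x_i$. They are therefore $(\varepsilon/2)$-DP. By Theorem 1(c), with any threshold they need at least $(2-o(1))N$ samples as $\alpha,\beta,\varepsilon\to0$.

**Approximate privacy.** If φ is $(\varepsilon,\delta)$-DP and $\gamma=\delta/(e^\varepsilon-1)$, then $(\varphi+\gamma)/(1+2\gamma)$ is ε-DP. This transformation increases each error by at most γ. Also, by (2), $N_\varepsilon(2\alpha,2\beta)\ge(1-(\log2)/L)N_\varepsilon(\alpha,\beta)$.

Hence Theorem 1(b), with a larger universal constant, also holds for $(\varepsilon,\delta)$-DP tests whenever $\delta\le(e^\varepsilon-1)\min(\alpha,\beta)$. In this range, the relaxation does not change the leading constant.
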